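\documentclass[12pt]{article}
\usepackage[a4paper,text={170mm,250mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{Phase Diagram of the Desai--Zwanzig Equation\\ with Coloured Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the mean-field double-well equation of Desai and Zwanzig when Brownian motion is replaced by an arbitrary integrable noise with stationary increments. No formula for the stationary laws and no free energy are available in this setting.
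We prove that there are at most three stationary solutions, whatever the noise, as soon as the coupling constant satisfies $\theta\geq6$. The constant is sharp: for each $1<\theta<6$, a telegraph noise produces at least five.
For every $\theta>1$, each solution converges to a stationary one.
For Gaussian noise, including Ornstein--Uhlenbeck noise of any correlation time and fractional noise of any Hurst index, we establish a phase transition for all $\theta>1$. For $\theta\geq12$ it takes place at a single critical intensity, whose asymptotics we determine.
The main tool is a sharp third-order differential inequality for the self-consistency function, which holds for every noise and replaces the GHS inequality.

\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 60H10, 82C26; secondary 60G10, 37C65
\end{abstract}

\tableofcontents

\section{Introduction}

The equation of Desai and Zwanzig \cite{DZ} is the basic example of a McKean--Vlasov equation with a phase transition. We consider it in the form
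\begin{equation}\label{eq:DZ}
\dd X_t=(X_t-X_t^3)\dd t-\theta(X_t-\E X_t)\dd t+\dd N_t,
\end{equation}
where $\theta>0$ is the coupling constant and $N$ is a process with stationary increments. It describes a typical particle, as $K\to\infty$, in the system
\[
\dd X^i_t=\big(X^i_t-(X^i_t)^3\big)\dd t-\frac{\theta}{K}\sum_{j=1}^K(X^i_t-X^j_t)\dd t+\dd N^i_t,\qquad i=1,\dots,K,
\]
driven by independent copies of $N$.

For white noise, $N=\sigma B$ with $B$ a Brownian motion, the phase diagram is classical. There are three stationary laws below a critical value of $\sigma$ and one above it; see Dawson \cite{Dawson}, Shiino \cite{Shiino} and Tugaut \cite{Tugaut14}. The stationary laws are Gibbs measures, and they can be counted with the GHS inequality of Ellis-Monroe-Newman \cite{EMN}. Convergence to them is derived from the decay of the free energy in Tugaut \cite{Tugaut13}. For multi-well potentials we refer to Alecio \cite{Alecio}, and to Qu-Yao-Zhi \cite{QYZ}, who bound the number of stationary laws by the number of sign changes of the confining force and allow multiplicative Brownian noise. These counts rest on an explicit formula for the stationary density. The same is true of the generalized Langevin dynamics of Duong-Pavliotis \cite{DP}, where the memory of the noise is matched by that of the friction, so that the Gibbs structure survives. For existence and multiplicity results with jumps, see Bao-Wang \cite{BW}.

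When the noise in \eqref{eq:DZ} is correlated in time, both the formula and the free energy are lost. The standard example is Ornstein--Uhlenbeck noise with correlation time $\tau$,
\begin{equation}\label{eq:OU}
\dd N_t=\sigma\eta_t\dd t,\qquad \tau\dd\eta_t=-\eta_t\dd t+\dd B_t,
\end{equation}
with $\eta$ stationary. Gomes-Pavliotis-Vaes \cite{GPV} investigated this model, together with harmonic and non-Gaussian noises, by spectral numerical methods and by expansions for small $\tau$. Their work leaves open the problem of proving that the classical picture persists. How many stationary states can there be? Is there a single critical intensity? Do solutions converge? To our knowledge, these questions have not been answered for \eqref{eq:OU} at a general correlation time.

We answer the first question for all noises at once, in the optimal range of couplings for such a statement, and the third for all noises when $\theta>1$ (Theorems \ref{thm:convergence}--\ref{thm:five}). To illustrate these results, we first state what we obtain for Gaussian noise.

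\begin{theorem}\label{thm:gauss}
Let $\theta>1$ and $N=\sigma\bar N$, $\sigma>0$, where $\bar N\not\equiv0$ is a continuous centred Gaussian process with stationary increments and $\bar N_0=0$. Then
\begin{enumerate}
\item \textnormal{(Global Convergence)} every solution of \eqref{eq:DZ} converges to a stationary solution;
\item \textnormal{(Phase Transition)} there are exactly three stationary solutions for small $\sigma$ and exactly one for large $\sigma$;
\item \textnormal{(No Further Phases)} if $\theta\geq6$, their number is one or three for every $\sigma$;
\item \textnormal{(Single Critical Intensity)} if $\theta\geq12$, there is $\sigma_c\in(0,\infty)$ such that their number is three for $\sigma<\sigma_c$ and one for $\sigma\geq\sigma_c$. Moreover,
\begin{equation}\label{eq:critical}
\bigg|\sigma_c^2\operatorname{Var}\Big(\int_{-\infty}^0e^{(\theta-1)s}\dd\bar N_s\Big)-\frac13\bigg|\leq\frac C\theta
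\end{equation}
with an absolute constant $C$.
\end{enumerate}
\end{theorem}

For the noise \eqref{eq:OU}, formula \eqref{eq:critical} reads
\[
\sigma_c^2=\tfrac23(\theta-1)\big(1+(\theta-1)\tau\big)\big(1+O(1/\theta)\big),\qquad\text{uniformly in }\tau>0.
\]
The theorem also covers harmonic noise and fractional Brownian motion of any Hurst index.

Our approach is pathwise. As usual, we freeze the mean field at a constant value $h$ and study the mean $M(h)$ of the resulting stationary process. The derivatives of this process with respect to $h$ solve linear ordinary differential equations in which the noise does not appear. We regard the process as an arbitrary control in these equations, and bound time averages by adding total derivatives, in the manner of the auxiliary function method (see e.g.\ \cite{TGD}). After a rescaling, this gives
\[
M'''\leq\Big(\frac{25}6\Big)^2\Big(\frac56-M'\Big)
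\]
for every noise (Proposition \ref{prop:third}), and the count follows from a generalized Rolle theorem. The result may be viewed as a mean-field counterpart of the theorem of Pliss \cite{Pliss} that a periodically forced scalar cubic equation has at most three periodic solutions. Convergence is obtained from a maximum principle for the mean (Lemma \ref{lem:max}) and the comparison principle.

This paper is organized as follows. The general results are stated in Section \ref{sec:main}. Section \ref{sec:frozen} collects properties of the frozen equation, and Section \ref{sec:convergence} proves global convergence. Section \ref{sec:number} contains the third-order inequality, the count of stationary solutions and the example showing sharpness. Section \ref{sec:gauss} treats Gaussian noise and closes with a conjecture on the couplings that we do not cover.

\subsection*{Notations}

\begin{tabular}{@{}ll}
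$\dot f$ & The time derivative of an absolutely continuous function $f$\\
$\|h\|_\infty$ & The supremum norm of a function of time\\
$\E f$ & The common value of $\E f_t$ for a stationary process $f$\\
$c$ & The number $1-1/\theta$\\
$\phi$ & The inverse function of $x\mapsto x+x^3$
\end{tabular}

\subsection{Assumptions and Main Results}\label{sec:main}

\begin{assumption}\label{asp}
(i) The coupling constant satisfies $\theta>1$.

(ii) The process $\{N_t\}_{t\in\R}$ has c\`adl\`ag paths, $N_0=0$, and the law of $\{N_{s+t}-N_s\}_{t\in\R}$ does not depend on $s$.

(iii) $\E\sup_{0\leq t\leq1}|N_t|<\infty$.
\end{assumption}

The noise need not be Markovian, ergodic, centred or non-degenerate. We call it \emph{symmetric} if $N$ and $-N$ have the same law.

\begin{definition}
A \emph{solution} of \eqref{eq:DZ} on an interval is a c\`adl\`ag integrable process $X$, with locally bounded mean, whose paths satisfy \eqref{eq:DZ} in integral form. A \emph{stationary solution} is a solution on $\R$ with constant mean. A solution $X$ on $[0,\infty)$ \emph{converges} to a stationary solution $X^*$ if $\|X_t-X^*_t\|_{L^\infty(\Omega)}\to0$ as $t\to\infty$.
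\end{definition}

\begin{remark}
By Lemma \ref{lem:frozen}, a stationary solution is a function of its mean and of the past increments of the noise, and it is a strictly stationary process. For \eqref{eq:OU}, stationary solutions therefore correspond exactly to the invariant laws of $(X,\eta)$ with finite first moment, which are the steady states considered in \cite{GPV}. Convergence in the above sense implies convergence of the laws in every Wasserstein distance.
\end{remark}

\begin{theorem}\label{thm:convergence}
Under Assumption \ref{asp}, the following statements hold.
\begin{enumerate}
\item \textnormal{(Finiteness and Order)} There is at least one stationary solution, there are finitely many, and they are strictly ordered path by path.
\item \textnormal{(Global Convergence)} For every integrable $X_0$, possibly depending on the noise, \eqref{eq:DZ} has a unique solution on $[0,\infty)$, and it converges to a stationary solution.
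\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
Suppose Assumption \ref{asp} holds and $\theta\geq6$.
\begin{enumerate}
\item \textnormal{(At Most Three Phases)} Equation \eqref{eq:DZ} has at most three stationary solutions.
\item \textnormal{(Stability)} Suppose there are three, $X^-<X^\circ<X^+$. A solution converges to $X^\pm$ if $\E|X_0-X_0^\pm|$ is small enough, and also if $\pm(X_0-X^\circ_0)\geq\varepsilon$ a.s.\ for some $\varepsilon>0$.
\item \textnormal{(Exact Count)} If the noise is symmetric, there is a stationary solution $X^\circ$ of mean zero. Set
\[
\chi:=\theta\,\E\int_0^\infty\exp\Big\{-\int_0^t\big(\theta-1+3(X^\circ_s)^2\big)\dd s\Big\}\dd t.
\]
There are exactly three stationary solutions if $\chi>1$, and exactly one if $\chi\leq1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:five}
Let $1<\theta<6$, and let $\eta$ be the stationary Markov chain on $\{-1,1\}$ which flips at rate one. There are $a,\tau>0$ such that \eqref{eq:DZ} with $\dd N_t=a\eta_{t/\tau}\dd t$ has at least five stationary solutions.
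\end{theorem}

\section{Properties of the Frozen Equation}\label{sec:frozen}

In this section we reduce the count of stationary solutions to that of the zeros of an analytic function. Assumption \ref{asp} is in force from now on. Put $\alpha=\theta-1$, $x_t=\alpha^{-1/2}X_{t/\alpha}$ and $n_t=\alpha^{-1/2}N_{t/\alpha}$. Then $n$ satisfies Assumption \ref{asp} (ii)(iii), and \eqref{eq:DZ} becomes
\begin{equation}\label{eq:frozen}
\dd x_t=(-x_t-x_t^3+h_t)\dd t+\dd n_t
\end{equation}
together with the constraint
\begin{equation}\label{eq:constraint}
\E x_t=c\,h_t,\qquad c=1-1/\theta\in(0,1).
\end{equation}
We call \eqref{eq:frozen}, with a given locally bounded measurable input $h$, the \emph{frozen equation}.

\subsection{Comparison and coming down from infinity}

If $x,\tilde x$ solve \eqref{eq:frozen} with inputs $h,\tilde h$, then $w=x-\tilde x$ is absolutely continuous and
\begin{equation}\label{eq:difference}
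\dot w=-(1+Q)w+h-\tilde h,\qquad Q:=x^2+x\tilde x+\tilde x^2\geq w^2/4.
\end{equation}
In particular, solutions are increasing functions of the initial value and of the input. We write
\[
G_Q(t,s):=\exp\Big\{-\int_s^t(1+Q_r)\dd r\Big\},\qquad R_t(\delta):=\sup_{t-\delta\leq s\leq t}|n_t-n_s|.
\]
Note that $s\mapsto(1+Q_s)G_Q(t,s)=\partial_sG_Q(t,s)$ is a probability density on $(-\infty,t)$. Part (i) of the next lemma is obtained by subtracting the noise, as is done for Brownian noise in \cite[Section 3.2]{QYZ}.

\begin{lemma}\label{lem:frozen}
Fix a c\`adl\`ag path $n$. The frozen equation has a unique forward solution from any initial condition, and the following hold.
\begin{enumerate}
\item If $x$ is a solution on $[t-\delta,t]$ and $|h|\leq H$ there, then
\begin{equation}\label{eq:down}
|x_t|\leq\max\big\{2R_t(\delta),\,(16H)^{1/3},\,(8/\delta)^{1/2}\big\}.
\end{equation}
\item Two solutions on $[s,\infty)$ with the same input satisfy
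\begin{equation}\label{eq:contract}
|x_t-\tilde x_t|\leq4e^{-(t-s)}\quad\text{for all }t\geq s+1.
\end{equation}
\item For bounded $h$, there is exactly one solution $x^h$ on $\R$. With $Q$ formed from $x^h$ and $x^{\tilde h}$,
\begin{equation}\label{eq:variation}
x^h_t-x^{\tilde h}_t=\int_{-\infty}^tG_Q(t,s)(h_s-\tilde h_s)\dd s.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\xi_s=x_s+n_t-n_s$ solves an ordinary differential equation with locally Lipschitz right-hand side, and $\xi_t=x_t$. Let $K=\max\{2R_t(\delta),(16H)^{1/3}\}$. Whenever $\xi>K$, we have $x\geq\xi/2$, so $\dot\xi\leq-\xi^3/16$. The symmetric statement holds when $\xi<-K$, and blow-up is excluded. If $|\xi_t|>K$, then $|\xi|>K$ on all of $[t-\delta,t]$, where $\xi^{-2}$ grows at rate at least $1/8$. This proves (i).

For equal inputs, \eqref{eq:difference} gives $\frac{\dd}{\dd t}|w|\leq-|w|-|w|^3/4$. Hence $|w_{s+1}|\leq\sqrt2$, and (ii) follows. By (ii), the solutions started from $0$ at time $-k$ converge locally uniformly as $k\to\infty$, and the limit is the only solution on $\R$. The approximations of $x^h$ and $x^{\tilde h}$ differ by at most $\|h-\tilde h\|_\infty$. So $x^h-x^{\tilde h}$ is bounded, and \eqref{eq:difference} yields \eqref{eq:variation}.
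\end{proof}

\subsection{The self-consistency function}

The construction of $x^h$ commutes with time shifts. Thus the processes $x^h$ with constant inputs $h\in\R$ are jointly stationary, and by \eqref{eq:variation} they are strictly increasing in $h$. Define
\[
M(h):=\E x^h,\qquad F(h):=M(h)-ch.
\]
The stationary solutions are exactly the processes $x^h$ with $F(h)=0$. By \eqref{eq:down}, we have $|M(h)|\leq C(1+|h|^{1/3})$, so that
\begin{equation}\label{eq:infinity}
F(h)\to\mp\infty\quad\text{as }h\to\pm\infty.
\end{equation}

\begin{lemma}\label{lem:analytic}
The map $h\mapsto x^h_t$ is real analytic, and each of its derivatives of order at least one is bounded by a constant depending only on the order. The function $M$ is real analytic and may be differentiated under the expectation.
\end{lemma}

\begin{proof}
Fix $h\in\R$ and write $x=x^h$. For complex $|\zeta|<1/4$, solve
\[
\dot w=\zeta-(1+3x^2+3xw+w^2)w,\qquad w_{-k}=0.
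\]
Since $\operatorname{Re}(3x^2+3xw+w^2)\geq-\frac74|w|^2$, we have $\frac{\dd}{\dd t}|w|\leq|\zeta|-|w|/2$ as long as $|w|\leq1/2$. So $w_t$ exists for all $t\geq-k$, is holomorphic in $\zeta$ and is bounded by $1/2$. For real $\zeta$, it tends to $x_t^{h+\zeta}-x_t^h$ as $k\to\infty$, by \eqref{eq:contract}. Vitali's theorem extends this limit holomorphically to the disc, with the same bound. The assertions follow from Cauchy's estimates.
\end{proof}

\begin{lemma}\label{lem:diameter}
Any two zeros $h_1<h_2$ of $F$ satisfy $(h_2-h_1)^2\leq4(1-c)/c^3$.
\end{lemma}

\begin{proof}
Let $\Delta=h_2-h_1$. The process $w=x^{h_2}-x^{h_1}$ is stationary, positive and bounded, with $\E w=c\Delta$ and $\dot w\leq\Delta-w-w^3/4$. Integrating over $[0,1]$, taking expectations and using Jensen's inequality, we get $c\Delta+c^3\Delta^3/4\leq\Delta$.
\end{proof}

For a constant input $h$, write $x=x^h$, $q=3x^2$, $G=G_q$, and introduce the stationary processes
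\begin{equation}\label{eq:ulp}
u_t:=\int_{-\infty}^tG(t,s)\dd s,\qquad\lambda_t:=\int_t^\infty G(s,t)\dd s,\qquad p_t:=\int_{-\infty}^tG(t,s)x_su_s^2\dd s.
\end{equation}
They satisfy
\begin{equation}\label{eq:odes}
\dot u=1-(1+q)u,\qquad\dot\lambda=-1+(1+q)\lambda,\qquad\dot p=-(1+q)p+xu^2,
\end{equation}
and
\begin{equation}\label{eq:bounds}
0<u,\lambda\leq1,\qquad\int_{-\infty}^tG(t,s)q_s\dd s=1-u_t,\qquad p^2\leq u/3.
\end{equation}
The last bound is the Cauchy--Schwarz inequality. If $f$ is jointly stationary with $x$, and $f\geq0$ or $\E[\lambda|f|]<\infty$, a shift of time gives the duality relation
\begin{equation}\label{eq:duality}
\E\int_{-\infty}^0G(0,s)f_s\dd s=\E[\lambda f].
\end{equation}
In particular, $\E[\lambda q]\leq1$, so $\lambda|x|$ is integrable.

\begin{lemma}\label{lem:derivatives}
We have $M'=\E u=\E\lambda$ and $M'''=\E[108\lambda xup-6\lambda u^3]$.
\end{lemma}

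\begin{proof}
Write $x^{(j)}=\partial_h^jx^h$. Differentiating the integral form of \eqref{eq:frozen}, we find that $(\frac{\dd}{\dd t}+1+q)x^{(j)}$ equals
\[
1,\qquad-6x(x^{(1)})^2,\qquad-18xx^{(1)}x^{(2)}-6(x^{(1)})^3
\]
for $j=1,2,3$ respectively. Since each $x^{(j)}$ is bounded, we get $x^{(1)}=u$, $x^{(2)}=-6p$ and
\[
x^{(3)}_0=\int_{-\infty}^0G(0,s)(108x_su_sp_s-6u_s^3)\dd s.
\]
It remains to apply \eqref{eq:duality}.
\end{proof}

\section{Global Convergence}\label{sec:convergence}

This section proves Theorem \ref{thm:convergence}. In Section \ref{sub:max} we show that the mean of a solution on $\R$ attains its maximum only if it has been constant until then. This is combined with the comparison principle in Section \ref{sub:proof-convergence}.

\subsection{A maximum principle for the mean}\label{sub:max}

For a bounded input $h$ on $\R$, let $\Phi[h](t):=\E x^h_t$. The map $\Phi$ commutes with time shifts, because the increments of the noise are stationary. By \eqref{eq:variation},
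\begin{equation}\label{eq:Phi}
|\Phi[h](t)-\Phi[\tilde h](t)|\leq\int_{-\infty}^te^{-(t-s)}|h_s-\tilde h_s|\dd s.
\end{equation}

\begin{lemma}\label{lem:max}
Let $h$ be bounded and continuous on $\R$.
\begin{enumerate}
\item The function $\Phi[h]$ is Lipschitz with constant $2\|h\|_\infty$.
\item If $\Phi[h]=ch$ and $h$ attains its maximum or its minimum at $0$, then $h$ is constant on $(-\infty,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ and $A_\delta(s)=\delta^{-1}\int_s^{s+\delta}h_r\dd r$. Apply \eqref{eq:variation} to the inputs $h_{\cdot+\delta}$ and $h$, whose difference is $\delta\dot A_\delta$, and integrate by parts. This gives
\begin{equation}\label{eq:parts}
\frac{\Phi[h](t+\delta)-\Phi[h](t)}\delta=\E\int_{-\infty}^t(1+Q_s)G_Q(t,s)\big(A_\delta(t)-A_\delta(s)\big)\dd s.
\end{equation}
The weight is a probability density, so (i) follows.

For (ii), consider the case of a maximum. At $t=0$ the left-hand side of \eqref{eq:parts} is non-positive, and $A_\delta\leq h_0$. Hence
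\[
\E\int_{-\infty}^0G_Q(0,s)\big(h_0-A_\delta(s)\big)\dd s\leq h_0-A_\delta(0).
\]
By \eqref{eq:variation}, $Q\leq\bar Q:=3(|x^0|+\|h\|_\infty)^2$, which does not depend on $\delta$. Letting $\delta\to0$, Fatou's lemma yields $\int_{-\infty}^0\E[G_{\bar Q}(0,s)](h_0-h_s)\dd s\leq0$. Since $G_{\bar Q}>0$, we get $h_s=h_0$ for $s\leq0$. A minimum is treated in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:convergence}}\label{sub:proof-convergence}

We first settle well-posedness. Given an integrable $x_0$ and a locally bounded input $h$, the forward solution of \eqref{eq:frozen} satisfies $|x_t-x^0_t|\leq|x_0-x^0_0|+\sup_{[0,t]}|h|$. As $x-x^0$ has continuous paths, $\E x_t$ is continuous in $t$. By \eqref{eq:difference}, replacing $h$ by $\tilde h$ changes $\E x_t$ by at most $\int_0^t|h_s-\tilde h_s|\dd s$. Picard iteration thus gives a unique solution of \eqref{eq:frozen}--\eqref{eq:constraint} on $[0,\infty)$, and its input $h$ is continuous. By \eqref{eq:down}, $c|h_t|\leq C(1+\sup_{[0,t]}|h|^{1/3})$ for $t\geq1$, so $h$ is bounded.

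\begin{lemma}\label{lem:trap}
Let $(x,h)$ solve \eqref{eq:frozen}--\eqref{eq:constraint} on $[0,\infty)$. Suppose $F(b)>0$, and let $L\geq1$ satisfy $4e^{-L}<|F(b)|$. If $h\geq b$ on $[T,T+L]$, or if $x_T\geq x^b_T$ a.s., then $h\geq b$ on $[T,\infty)$. If $F(b)<0$, the same holds with the inequalities for $h$ and $x_T$ reversed.
\end{lemma}

\begin{proof}
Suppose $h\geq b$ on $[T,t]$, and compare $x$ with the frozen solution with input $b$ started from $x_T$ at time $T$. In the first case, for $t\geq T+L$, \eqref{eq:contract} gives $x_t\geq x^b_t-4e^{-L}$. In the second case, $h_T>b$ and $x_t\geq x^b_t$. Either way, $ch_t\geq M(b)-4e^{-L}>cb$. Since $h$ is continuous, it can never fall below $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
(i). By \eqref{eq:infinity} and Lemma \ref{lem:analytic}, the zero set of $F$ is finite and non-empty. The order follows from \eqref{eq:variation}.

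(ii). Extend $h$ by the constant $h_0$ to negative times. By \eqref{eq:contract}, $ch_t-\Phi[h](t)\to0$ as $t\to\infty$. Let $\underline b$ and $\overline b$ be the lower and upper limits of $h$, and choose $t_k\to\infty$ with $h_{t_k}\to\overline b$. By Lemma \ref{lem:max} (i), a subsequence of $h_{t_k+\cdot}$ converges locally uniformly to a bounded continuous function $g$. We have $g\leq\overline b=g_0$, and $\Phi[g]=cg$ by \eqref{eq:Phi}. Lemma \ref{lem:max} (ii) shows that $g=\overline b$ on $(-\infty,0]$. Hence $h$ is arbitrarily close to $\overline b$ on arbitrarily long subintervals of $[0,\infty)$. The same is true of $\underline b$.

If $\underline b<\overline b$, pick $b$ strictly between them with $F(b)\neq0$. Lemma \ref{lem:trap} gives $\underline b\geq b$ when $F(b)>0$, and $\overline b\leq b$ when $F(b)<0$. Both are impossible. So $h_t$ has a limit $b$. By \eqref{eq:contract} and \eqref{eq:variation}, for $t\geq1$,
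\[
|x_t-x^b_t|\leq4e^{-t}+\int_{-\infty}^te^{-(t-s)}|h_s-b|\dd s.
\]
The right-hand side is deterministic and tends to zero. Taking expectations gives $F(b)=0$.
\end{proof}

\section{Number of Stationary Solutions}\label{sec:number}

This section proves Theorems \ref{thm:three} and \ref{thm:five}. The key estimate is established in Section \ref{sub:third} and turned into a bound on the number of zeros of $F$ in Section \ref{sub:proof-three}. Throughout, we set
\[
\gamma:=\frac56,\qquad\omega:=6\gamma^2=\frac{25}6.
\]
Note that $\theta\geq6$ is equivalent to $c\geq\gamma$.

\subsection{A third-order inequality}\label{sub:third}

\begin{proposition}\label{prop:third}
For every noise satisfying Assumption \ref{asp},
\begin{equation}\label{eq:third}
M'''(h)\leq\omega^2\big(\gamma-M'(h)\big)\quad\text{for all }h\in\R,
\end{equation}
and equality holds for at most two values of $h$.
\end{proposition}

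\begin{proof}
Fix $h$. Starting from Lemma \ref{lem:derivatives}, we eliminate first $p$ and then $x$, each time at the cost of the derivative of a bounded stationary process.

\smallskip\noindent\textbf{Step 1.} When we differentiate $\lambda p^2/u$ using \eqref{eq:odes}, the terms containing $1+q$ cancel:
\[
\frac{\dd}{\dd t}\frac{\lambda p^2}u=2\lambda xup-\frac{(\lambda+u)p^2}{u^2}.
\]
Maximizing a quadratic function of $p$, and using $\lambda+u\geq2\sqrt{\lambda u}$, we obtain
\begin{equation}\label{eq:step1}
\lambda xup+\frac12\frac{\dd}{\dd t}\frac{\lambda p^2}u=2\lambda xup-\frac{(\lambda+u)p^2}{2u^2}\leq\frac{2\lambda^2u^4x^2}{\lambda+u}\leq\frac13qS,
\end{equation}
where $S:=\lambda^{3/2}u^{7/2}$.

\smallskip\noindent\textbf{Step 2.} Again by \eqref{eq:odes},
\begin{equation}\label{eq:step2}
qS+\tfrac12\dot S=\tfrac74\lambda^{3/2}u^{5/2}-\tfrac34\lambda^{1/2}u^{7/2}-S.
\end{equation}
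Put $r=\sqrt{\lambda u}\in(0,1]$ and $y=\sqrt{u/\lambda}$. Then \eqref{eq:step1} and \eqref{eq:step2} combine to
\[
108\lambda xup-6\lambda u^3+\frac{\dd}{\dd t}\Big(54\frac{\lambda p^2}u+18S\Big)\leq36P,\qquad P:=r^4\Big(\tfrac74y-\tfrac34y^3-\big(r+\tfrac16\big)y^2\Big).
\]
The process $P$ is bounded, being a polynomial in $\sqrt\lambda$ and $\sqrt u$. The process under the derivative is stationary, and it is bounded by \eqref{eq:bounds}. Integrating over $[0,1]$ and taking expectations, we get
\begin{equation}\label{eq:MP}
M'''\leq36\,\E P.
\end{equation}

\smallskip\noindent\textbf{Step 3.} For fixed $r$, the function $P$ is concave in $y>0$, so it lies below its tangent at $y=1$:
\[
P\leq r^4(\gamma-r)-r^4(\gamma+2r)(y-1)=r^4(\gamma-r)-r^3(\gamma+2r)(u-r).
\]
Let $D:=\frac12(u+\lambda)-r$. By \eqref{eq:odes} we have $\frac{\dd}{\dd t}(\lambda u)=\lambda-u$, and therefore $u-r=D-r\dot r$. The term $r^4(\gamma+2r)\dot r$ is the derivative of a polynomial in $r$ and has mean zero. Thus
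\[
\E P\leq\E\big[r^4(\gamma-r)-r^3(\gamma+2r)D\big].
\]
By Lemma \ref{lem:derivatives}, $M'=\E[r+D]$. Since $\omega^2=36\gamma^4$, it follows from \eqref{eq:MP} that
\begin{equation}\label{eq:J}
M'''-\omega^2(\gamma-M')\leq36\,\E J,\qquad J:=-(\gamma-r)(\gamma^4-r^4)+\big(\gamma^4-r^3(\gamma+2r)\big)D.
\end{equation}

\smallskip\noindent\textbf{Step 4.} We show that $J\leq0$. We have $D\geq0$, and $(1-u)(1-\lambda)\geq0$ gives $D\leq\frac12(1-r)^2$.

If $r\geq2/3$, then $r^3(\gamma+2r)\geq52/81>\gamma^4$. Both terms of $J$ are non-positive, and $J=0$ only if $r=\gamma$ and $D=0$.

If $r<2/3$, then
\[
J\leq(\gamma^4-r^4)\big(r-\gamma+\tfrac12(1-r)^2\big)=(\gamma^4-r^4)\big(\tfrac12r^2-\tfrac13\big)<0.
\]
This proves \eqref{eq:third}.

Equality in \eqref{eq:third} forces $u_0=\lambda_0=\gamma$ a.s. Then $u\equiv\gamma$ by stationarity and continuity, and \eqref{eq:odes} gives $q_t=1/5$ for almost every $t$. So $(x^h_0)^2=1/15$ a.s. As $x^h_0$ is strictly increasing in $h$, this happens for at most two values of $h$.
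\end{proof}

\begin{remark}
Direct differentiation gives
\begin{equation}\label{eq:phi}
\phi'''=36(\phi')^4(\gamma-\phi').
\end{equation}
For $n_t=\pm at$ with a fair random sign, $M(h)=\frac12(\phi(a+h)-\phi(a-h))$. So \eqref{eq:third} is an equality at $h=0$ when $\phi'(a)=\gamma$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:three} and Theorem \ref{thm:five}}\label{sub:proof-three}

The next lemma is an instance of P\'olya's generalization of Rolle's theorem \cite{Polya}.

\begin{lemma}\label{lem:zeros}
If $\theta\geq6$, then $F$ has at most three zeros. If it has three, they are simple.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:diameter} and $c\geq\gamma$, the diameter $\Delta$ of the zero set satisfies
\[
\omega^2\Delta^2\leq36\gamma^4\cdot\frac{4(1-\gamma)}{\gamma^3}=20<4\pi^2.
\]
So all zeros lie in an interval $I=(h_*-\pi/\omega,h_*+\pi/\omega)$, on which $\psi(h)=\cos(\omega(h-h_*)/2)$ is positive. Introduce on $I$ the variable $s$ with $\dd s=\psi^{-2}\dd h$, and let $H=F/\psi^2$. A computation gives
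\[
\frac{\dd^2H}{\dd s^2}=\psi^2F''-2\psi\psi'F'+\frac{\omega^2}2F,\qquad\frac{\dd^3H}{\dd s^3}=\psi^4(F'''+\omega^2F').
\]
By Proposition \ref{prop:third}, $F'''+\omega^2F'\leq\omega^2(\gamma-c)\leq0$, with strict inequality except at two points at most. Hence $\dd H/\dd s$ is a strictly concave function of $s$ and has at most two zeros. By Rolle's theorem, $H$ has at most three zeros. If it has three, both zeros of $\dd H/\dd s$ lie strictly between consecutive ones, so the zeros of $H$ are simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
(i). This is Lemma \ref{lem:zeros}.

(ii). Let $b_-<b_\circ<b_+$ be the zeros. They are simple, so by \eqref{eq:infinity} the signs of $F$ on the four complementary intervals are $+,-,+,-$. We treat $X^+$; the case of $X^-$ is analogous. Fix $b\in(b_\circ,b_+)$ and $L$ as in Lemma \ref{lem:trap}. By \eqref{eq:difference} and Gronwall's inequality,
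\[
\E|x_t-x^{b_+}_t|\leq e^{t/c}\,\E|x_0-x_0^{b_+}|.
\]
So $h\geq b$ on $[0,L]$ if $\E|x_0-x_0^{b_+}|$ is small. If instead $x_0\geq x_0^{b_\circ}+\varepsilon$, take $b\in(b_\circ,b_+)$ with $b-b_\circ\leq\varepsilon$; then $x_0\geq x_0^b$ by \eqref{eq:variation}. In both cases Lemma \ref{lem:trap} gives $h\geq b$ for all times, and the limit provided by Theorem \ref{thm:convergence} is $b_+$.

(iii). For symmetric noise $F$ is odd, so it has one or three zeros. If $F'(0)>0$, there is a positive zero by \eqref{eq:infinity}. Conversely, if there are three zeros, then $F'(0)>0$ by their simplicity and the sign pattern above. Undoing the rescaling in $M'(0)=\E\lambda$ gives $\chi=M'(0)/c$, which completes the proof.
\end{proof}

The mechanism behind Theorem \ref{thm:five} is the one that produces a tricritical point in mean-field ferromagnets with a bimodal random field (Aharony \cite{Aharony}).

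\begin{proof}[Proof of Theorem \ref{thm:five}]
The rescaling only changes $a$ and $\tau$, so we take $\dd n_t=a\eta_{t/\tau}\dd t$. Then $|x^h|\leq|h|+a$. If the noise does not flip during $[-T,0]$, where $T\geq1$, then \eqref{eq:contract} gives $|x^h_0-\phi(h+a\eta_0)|\leq4e^{-T}$. Hence, as $\tau\to\infty$, $F$ converges pointwise to
\[
F_a(h)=\tfrac12\big(\phi(a+h)-\phi(a-h)\big)-ch=(\phi'(a)-c)h+\tfrac16\phi'''(a)h^3+O(h^5).
\]
The function $\phi'$ decreases strictly from $1$ to $0$ on $[0,\infty)$. Let $\phi'(a_0)=c$. Since $c<\gamma$, \eqref{eq:phi} gives $\phi'''(a_0)>0$, so $F_{a_0}(h_2)>0$ for some $h_2>0$. For $a$ slightly larger than $a_0$ we still have $F_a(h_2)>0$, while $F_a'(0)<0$. So $F_a(h_1)<0$ for some $h_1\in(0,h_2)$. For large $\tau$ we obtain $F(h_1)<0<F(h_2)$. By \eqref{eq:infinity}, $F$ has at least two positive zeros. Being odd, it has at least five zeros.
\end{proof}

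\section{Phase Transition for Gaussian Noise}\label{sec:gauss}

This section proves Theorem \ref{thm:gauss}. We write $n=\sigma\bar n$ for the rescaled noise. It is symmetric, and $R_t(1)$ has moments of all orders by Fernique's theorem. So Assumption \ref{asp} holds, and $x^h_t$ has all moments by \eqref{eq:down}. By Theorem \ref{thm:three} (iii), the main task is to show that
\[
U(\sigma):=M'(0)
\]
crosses the level $c$ only once.

\subsection{Monotonicity of the susceptibility}

In this subsection $h=0$, and $x,q,G,u,\lambda$ are as in \eqref{eq:ulp}. Let
\[
Z_t:=\int_{-\infty}^te^{-(t-s)}\dd n_s=\int_{-\infty}^te^{-(t-s)}(n_t-n_s)\dd s,\qquad v:=\E Z^2,\qquad Y:=x-Z.
\]
Then $Z$ is a continuous stationary centred Gaussian process with $\dd Z=-Z\dd t+\dd n$. Its variance $v$ is a positive multiple of $\sigma^2$, and $\dot Y=-Y-x^3$.

\begin{lemma}\label{lem:moments}
We have $\E x^4\leq3v^2$, $\E Y^2\leq3v^2$ and $|\E[YZ]|\leq(1-U)v$.
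\end{lemma}

\begin{proof}
Stationarity gives $\E[Y\dot Y]=0$, that is, $\E x^4+\E Y^2=\E[x^3Z]$. The first two bounds follow from H\"older's inequality and $\E Z^4=3v^2$.

For the third, write $Z_t=\rho_tZ_0+\tilde Z_t$, where $\rho_t=\E[Z_tZ_0]/v\in[-1,1]$ and $\tilde Z$ is independent of $Z_0$. Fix $\tilde Z$, and regard $n$, $x$ and $Y$ as functions of $z=Z_0$. The difference $w=Y(z')-Y(z)$ satisfies
\[
\dot w=-(1+Q)w-Q\rho\,(z'-z),
\]
with $Q$ formed from $x(z')$ and $x(z)$. Approximating by solutions with $w_{-k}=0$, as in Lemma \ref{lem:frozen}, we see that $|w|\leq|z'-z|$. Therefore
\[
\frac{w_0}{z'-z}=-\int_{-\infty}^0G_Q(0,s)Q_s\rho_s\dd s.
\]
As $z'\to z$, $Q\to q$ locally uniformly. Then $(1+Q)G_Q\to(1+q)G$ in $L^1(-\infty,0)$ by Scheff\'e's lemma, and $G_Q\to G$ in $L^1(-\infty,0)$ by dominated convergence. So $Y_0$ is differentiable in $z$, and $|\partial_zY_0|\leq1-u_0$ by \eqref{eq:bounds}. Gaussian integration by parts gives $\E[Y_0Z_0]=v\,\E[\partial_zY_0]$, and the bound follows.
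\end{proof}

\begin{lemma}\label{lem:Uprime}
The function $U$ is differentiable on $(0,\infty)$, and
\[
-\sigma U'(\sigma)\geq2\,\E[\lambda uq]-\tfrac43\,\E q^2.
\]
\end{lemma}

\begin{proof}
The process $\bar x=x/\sigma$ solves $\dd\bar x=(-\bar x-\sigma^2\bar x^3)\dd t+\dd\bar n$. By \eqref{eq:down}, for $\sigma$ in a compact subset of $(0,\infty)$, $|\bar x|$ is bounded by a single stationary process with moments of all orders. Subtracting the equations for $\sigma'$ and $\sigma$ gives
\[
\bar x_t(\sigma')-\bar x_t(\sigma)=-(\sigma'^2-\sigma^2)\int_{-\infty}^tG_{\sigma^2Q}(t,s)\,\bar x_s(\sigma')^3\dd s,
\]
with $Q$ formed from $\bar x(\sigma')$ and $\bar x(\sigma)$. The kernel is at most $e^{-(t-s)}$. Dominated convergence thus allows us to differentiate, both here and under the expectation below. We obtain
\[
\sigma\partial_\sigma q_t=2q_t-12x_t\int_{-\infty}^tG(t,s)x_s^3\dd s,\qquad\partial_\sigma u_0=-\int_{-\infty}^0G(0,s)u_s\,\partial_\sigma q_s\dd s.
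\]
By \eqref{eq:duality}, $-\sigma U'=\E[\lambda u\,\sigma\partial_\sigma q]$. Since $\lambda u\leq1$ and $\E|x_tx_s^3|\leq\E x^4=\E q^2/9$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:monotone}
Let $\theta\geq12$, and suppose $U(\sigma)\geq c$. Then $U'(\sigma)<0$ and $3\theta v\leq1+C/\theta$. If $U(\sigma)=c$, then also $3\theta v\geq1-C/\theta$. Here $C$ is an absolute constant.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:moments}, $\E[xZ]\geq Uv\geq cv$. Together with the Cauchy--Schwarz inequality and $\E x^4\leq3v^2$, this gives
\begin{equation}\label{eq:q}
\E q\geq3c^2v,\qquad k:=\frac{\E q^2}{\E q}\leq\frac{27v^2}{\E q}\leq\frac3{c^4}\E q.
\end{equation}
Apply Jensen's inequality under the probability measure with density $q_0/\E q$. As $\E[q_0q_r]\leq\E q^2$ for all $r$, we get $\E[q_0G(t,s)]\geq e^{-(1+k)(t-s)}\E q$ for $s\leq t$. Integrating, and using $\lambda_0u_0=\int_0^\infty\int_{-\infty}^0G(t,s)\dd s\dd t$, we find
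\begin{equation}\label{eq:jensen}
\E[qu]\geq\frac{\E q}{1+k},\qquad\E[\lambda uq]\geq\frac{\E q}{(1+k)^2}.
\end{equation}
The equation for $u$ in \eqref{eq:odes} yields $\E[qu]=1-U\leq1/\theta$. Hence $\E q\leq(1+k)/\theta$, and \eqref{eq:q} gives
\[
\frac k{1+k}\leq\frac3{c^4\theta}\leq\frac14\Big(\frac{12}{11}\Big)^4<\frac9{25}.
\]
Thus $k<9/16$ and $k=O(1/\theta)$. In particular $k(1+k)^2<3/2$, so Lemma \ref{lem:Uprime} and \eqref{eq:jensen} show that
\[
-\sigma U'(\sigma)\geq2\,\E q\,\Big(\frac1{(1+k)^2}-\frac{2k}3\Big)>0.
\]
Moreover, $3\theta v\leq\theta\,\E q/c^2\leq(1+k)/c^2=1+O(1/\theta)$. If $U(\sigma)=c$, then Lemma \ref{lem:moments} gives
\[
\frac1\theta=\E[qu]\leq3\,\E(Z+Y)^2\leq3v\Big(1+\frac2\theta+3v\Big),
\]
and the lower bound follows because $v=O(1/\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

\begin{proof}
Statements (i) and (iii) follow from Theorem \ref{thm:convergence} and Theorem \ref{thm:three} (iii).

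(ii). Since $F(0)=0$, Lemma \ref{lem:diameter} places all zeros of $F$ in an interval $[-H,H]$ independent of $\sigma$.

Let $\sigma\to0$. The frozen solution started from $\phi(h)$ at time $-T$ tends to the constant $\phi(h)$, and at time $0$ it is within $4e^{-T}$ of $x^h_0$. Hence $x^h_0\to\phi(h)$, and $M\to\phi$ pointwise by \eqref{eq:down} and dominated convergence. By Lemma \ref{lem:analytic}, $M'$ and $M''$ are bounded uniformly in $\sigma$, so the convergence holds in $C^1$ on compact sets. The function $\phi(h)-ch$ has exactly three zeros, all simple. The same is therefore true of $F$ for small $\sigma$.

Let $\sigma\to\infty$, fix a path of $\bar n$, and set $K_\sigma=\sup\{|x^h_t|:|h|\leq H,\ -1\leq t\leq0\}$. By \eqref{eq:down} with arbitrarily small $\delta$, and by the continuity of $\bar n$, we have $K_\sigma=o(\sigma)$. Integrating \eqref{eq:frozen} over $[-\varepsilon,0]$, with $0<\varepsilon\leq1$, gives
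\[
\sigma|\bar n_{-\varepsilon}|\leq3K_\sigma+H+K_\sigma\int_{-\varepsilon}^0(x^h_t)^2\dd t.
\]
If $\bar n_{-\varepsilon}\neq0$, the integral tends to infinity uniformly in $|h|\leq H$, and so $\limsup_{\sigma\to\infty}\sup_{|h|\leq H}u_0\leq\varepsilon$. Since $\bar n\not\equiv0$, the Gaussian variable $\bar n_{-\varepsilon}$ is non-degenerate for some arbitrarily small values of $\varepsilon$. By bounded convergence, $\sup_{|h|\leq H}M'(h)\to0$. For large $\sigma$, $F$ is thus strictly decreasing on $[-H,H]$ and has one zero.

(iv). We have $1-U=\E[qu]\leq\E q\to0$ as $\sigma\to0$, by Lemma \ref{lem:moments}. By Proposition \ref{prop:monotone}, $U<c$ for large $\sigma$, and $U'<0$ wherever $U\geq c$. Hence there is a unique $\sigma_c$ with $U(\sigma_c)=c$, and $U>c$ exactly on $(0,\sigma_c)$. As $\chi=U/c$, the count follows from Theorem \ref{thm:three} (iii). Finally, undoing the rescaling gives
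\[
\sigma^2\operatorname{Var}\Big(\int_{-\infty}^0e^{(\theta-1)s}\dd\bar N_s\Big)=(\theta-1)v,
\]
and \eqref{eq:critical} follows from Proposition \ref{prop:monotone}.
\end{proof}

We conclude with what remains open. Our results do not cover $\theta\leq1$, where the frozen equation is no longer uniformly contracting. For Gaussian noise, we have not bounded the number of stationary solutions by three at intermediate intensities when $\theta<6$, nor proved uniqueness of the critical intensity when $\theta<12$. Theorem \ref{thm:five} shows that a bound below $\theta=6$ must use the law of the noise. Its example relies on bimodality, which Gaussian noise does not have.

\begin{center}
\textbf{Conjecture.}
\end{center}
For the Ornstein--Uhlenbeck noise \eqref{eq:OU} and all $\theta,\tau>0$, there is a single critical intensity, with three invariant laws below it and one above it.

\end{document}
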